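\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\perf}{\mathrm{perf}}

\title{Local Picard groups in mixed characteristic: representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Let $(A,\m)$ be a complete noetherian local ring of depth $\geq 2$, with perfect residue field $k$ of characteristic $p>0$, and let $U=\Spec A\setminus\{\m\}$. The case of interest is $p\neq 0$ in $A$. The ring $A$ is canonically an algebra over $W=W(k)$. For a perfect $k$-algebra $R$ put
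$$
A_R=\varprojlim_n\,(A/\m^n)\otimes_W W(R),\qquad U_R=\Spec A_R\setminus V(\m A_R).
$$

\noindent
\textbf{Definition.} The \textit{local Picard functor} $P=P_A$ is the \'etale sheaf on perfect $k$-algebras associated with $R\mapsto \Pic(U_R)$.

\bigskip
\noindent
Thus $P(K)=\Pic(U_K)$ for an algebraically closed field $K\supset k$. If $A$ is an isolated normal singularity, this is the divisor class group of $A_K$. We call a $k$-scheme \textit{pft} if it is the perfection of a scheme of finite type. Our main result is the following.

\begin{theorem}
\label{main}
Suppose that either

(a) $H^2_\m(A)$ has finite length $h$, or

(b) $A$ is normal of dimension $2$, and $h$ is the length of $H^1(Y,\cO_Y)$ for a resolution $Y\to\Spec A$.

\noindent
Then $P$ is represented by a separated, locally pft group scheme over $k$ of dimension at most $h$. In particular, $P$ is representable whenever $A$ is normal.
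\end{theorem}

The identity component is therefore the perfection of a smooth commutative algebraic group, cf. Appendix A of \cite{Zh}. We also determine exactly when $P$ is representable. For a closed point $x\in U$ let $(\cO_x,\n_x)$ be its local ring. Then $\End(\n_x)$ is a finite commutative $\cO_x$-algebra in which $\n_x$ is an ideal.

\begin{theorem}
\label{sharp}
Let $k$ be algebraically closed. Then $P$ is represented by a locally pft scheme if and only if $\End(\n_x)/\n_x$ is reduced for every closed point $x\in U$. This holds, for instance, if $A$ is seminormal.
\end{theorem}

The problem of making $\Pic(U)$ an algebraic, or at least pro-algebraic, group over $k$ was posed by Grothendieck in Expos\'e XIII, \S 5 of \cite{SGA2}, after Mumford's work on complex surface singularities. For rings containing a field it was solved by Boutot \cite{Bo} under hypothesis (a); see \cite{Ko} for a summary. In mixed characteristic, Lipman \cite{Li1} carried out a step of Grothendieck's program by constructing Picard schemes of proper schemes over Artin rings. Applied to the exceptional fiber of a resolution, this gives a group structure on the class group of a normal surface singularity, cf. \cite{Su}. That method needs a resolution which is an isomorphism over $U$. To our knowledge, Boutot's theorem has had no counterpart in mixed characteristic. Theorem \ref{main} supplies one in all dimensions, and case (a) uses neither resolutions nor alterations. As with the Witt vector affine Grassmannian \cite{Zh}, \cite{BS}, we work with perfect algebras, and we claim nothing about non-perfect ones.

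Perfect rings have no infinitesimal thickenings, so Artin's criterion is not available. We prove instead that $P$ is locally of finite presentation (Sections 2--3), that its diagonal is closed (Section 4), and that its subvarieties have bounded dimension (Section 5). Section 6 shows that these three properties make a group functor representable. The theorems are deduced in Section 7.

\section{Depth and rank one matrices.}

Call an $A$-algebra $B$ \textit{admissible} if it is flat and $\m$-adically complete, and put $U_B=\Spec B\setminus V(\m B)$. For an ideal $I\subset A$, the ring $B/IB$ is then admissible over $A/I$. Since $A$ has depth $\geq 2$, the scheme $U$ is connected, and $\Gamma(U_B,\cO)=B$ by flat base change. By Nakayama's lemma, an ideal $I\subset B$ with $\m^cB\subset I+\m^{c+1}B$ contains $\m^cB$; we use this without further comment.

As $W(R)$ is flat over $W$, the ring $A_R$ is admissible, and $A_R/\m^nA_R=(A/\m^n)\otimes_WW(R)$. The $W$-module $A/\m^n$ is a finite sum of modules $W/p^j$. Hence the functor $R\mapsto A_R/\m^nA_R$ is represented by a perfect affine space, and its ring operations are morphisms. For a perfect field $K\supset k$, the ring $A_K$ satisfies the same assumptions as $A$, with residue field $K$, and $(A_K)_R=A_R$ for $K$-algebras $R$.

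By Grothendieck's finiteness theorem (\cite{SGA2}, VIII.2.3), $H^2_\m(A)$ has finite length if $\cO_x$ has depth $\geq 2$ at every closed point $x\in U$. In particular, normal rings of dimension $\geq 3$ satisfy (a).

\bigskip
\noindent
\textbf{Definition.} Let $B$ be admissible. For a matrix or vector $e$ over $B$, let $I(e)$ be the ideal generated by its entries. A matrix $e\in M_n(B)$ has \textit{level} $c$ if $I(e)\supset\m^cB$. If in addition $\Lambda^2e=0$, we call it a \textit{rank one matrix} of level $c$. For $u\in B^n$ we write $u\wedge e$ for the family of elements $u_ie_{lj}-u_le_{ij}$.

\bigskip
\noindent
On $U_B$ the image of a rank one matrix is a line subbundle $L(e)\subset\cO^n$, whose formation commutes with base change, and
$$
\Gamma(U_B,L(e))=\{u\in B^n:\ u\wedge e=0\}.
$$
Every line bundle $L$ on $U_B$ has this form. Indeed, $U_B$ is quasi-affine, so $L$ and $L^{-1}$ are generated by finitely many sections, and we take for $e$ the resulting composite $\cO^n\to L\to\cO^n$. We have $L(e\otimes e')\simeq L(e)\otimes L(e')$ and $L(e^t)\simeq L(e)^{-1}$. Trivializations of $L(e)$ correspond to factorizations $e=uv^t$ with $u,v\in B^n$.

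The next result is a variant of Elkik's approximation theorem \cite{El}, and the induction in its proof is hers. We give the details because $B$ need not be noetherian and the bound must be independent of $B$. The depth assumption is not used here.

\begin{prop}
\label{approx}
For all $c,s$ there is an $N$ with the following property. Let $B$ be admissible and let $e\in M_n(B)$ have level $c$.

(i) If $\Lambda^2e\equiv0$ mod $\m^N$, there is $e'\equiv e$ mod $\m^s$ with $\Lambda^2e'=0$.

(ii) If $\Lambda^2e=0$ and $u\wedge e\equiv0$ mod $\m^N$, there is $u'\equiv u$ mod $\m^s$ with $u'\wedge e=0$.
\end{prop}
\textit{Proof.} We may assume $s>c$. Use induction on $\dim A$; in dimension zero take $N$ with $\m^N=0$. Otherwise choose $f\in\m$ with $\dim A/f<\dim A$, and choose $\nu$ such that $f^\nu$ kills the $f$-power torsion of $A$. By flatness it also kills the $f$-power torsion of $B$, so
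\begin{equation}
\label{torsion}
f^\nu B\ \text{ contains no nonzero $f$-power torsion element.}
\end{equation}
Put $M=4c+s+\nu+1$ and apply the induction hypothesis to $A/f^M$. After changing $e$ in case (i), or $u$ in case (ii), modulo $\m^s$, we may assume that the congruence holds modulo $f^MB$. The level of $e$ is still $c$, so $f^c=\operatorname{tr}(\gamma e)$ for some $\gamma\in M_n(B)$.

In case (ii), the entries of $f^cu-e\gamma u$ are linear combinations of those of $u\wedge e$. Write $f^cu-e\gamma u=f^Mz$ and put $u'=u-f^{M-c}z$. Then $f^cu'=e\gamma u$, so $f^c(u'\wedge e)=0$. As $u'\wedge e\equiv0$ mod $f^{M-c}$, it vanishes by \eqref{torsion}.

In case (i), let $\bar B=B/(0:f^\nu)$. This ring is complete and embeds in $B[1/f]$. Put $\rho_0=f^{-c}e\gamma$. The entries of $e\gamma e-f^ce$ are linear combinations of $2\times2$ minors of $e$. Therefore
$$
\rho_0e-e\in f^{M-c}M_n(\bar B),\qquad \xi:=\rho_0^2-\rho_0\in f^{M-2c}M_n(\bar B).
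$$
The series $\phi(\xi)=\frac12\big((1+4\xi)^{-1/2}-1\big)$ has integer coefficients and no constant term, and $\rho=\rho_0+(2\rho_0-1)\phi(\xi)$ is idempotent. We have $\rho-\rho_0\in f^{M-3c}M_n(\bar B)$, so the entries of $\Lambda^2\rho$ lie in $f^{M-4c}\bar B$. An idempotent matrix with entries in the Jacobson radical is zero. Thus $\Lambda^2(\rho e)=0$, while $\rho e-e\in f^{M-3c}M_n(\bar B)$. Lift $\rho e$ to a matrix $e'\equiv e$ mod $f^{M-3c}B$. Its minors are $f$-power torsion and lie in $f^{M-3c}B$, so they vanish by \eqref{torsion}. $\square$

\begin{cor}
\label{determined}
For every $c$ there is an $N>c$ such that, for every rank one matrix $e$ of level $c$ over an admissible $B$, the bundle $L(e)$ is trivial if and only if $e\equiv uv^t$ mod $\m^N$ for some $u,v\in B^n$.
\end{cor}
\textit{Proof.} The congruence gives $u\wedge e\equiv0$ mod $\m^N$. For suitable $N$, part (ii) above yields a section $u'$ of $L(e)$ with $u'\equiv u$ mod $\m^{c+1}$. Then $I(e)\subset I(u')+\m^{c+1}B$, so $I(u')\supset\m^cB$ and $u'$ vanishes nowhere on $U_B$. The converse is clear. $\square$

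\section{Locally finite presentation.}

\begin{prop}
\label{limit}
Let $(B_i)$ be a filtered system of admissible algebras, with compatible maps to an admissible algebra $B$ such that $\varinjlim B_i/\m^nB_i=B/\m^nB$ for all $n$. Then $\varinjlim\Pic(U_{B_i})\to\Pic(U_B)$ is bijective.
\end{prop}
\textit{Proof.} Injectivity follows from Corollary \ref{determined}, since a solution of $e\equiv uv^t$ mod $\m^N$ over $B$ descends to some $B_i$.

For surjectivity let $e$ be a rank one matrix of level $c$ over $B$. Let $s$ be the bound of Corollary \ref{determined} for level $2c$, and let $N\geq s$ be the bound of Proposition \ref{approx} for $(c,s)$. For large $i$ there is a matrix over $B_i$ which maps to $e$ modulo $\m^N$, has level $c$, and has minors in $\m^NB_i$. Hence there is a rank one matrix $e'$ of level $c$ over $B_i$ which maps to $e$ modulo $\m^s$. Over $B$ the matrix $e'\otimes e^t$ has level $2c$ and is congruent modulo $\m^s$ to $e\otimes e^t$. The latter has the form $uv^t$. So $L(e')\otimes L(e)^{-1}$ is trivial on $U_B$. $\square$

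\begin{cor}
\label{lfp}
(i) The functors $R\mapsto\Pic(U_R)$ and $P$ commute with filtered colimits.

(ii) For $t=(t_1,\dots,t_r)$ and $R=k[[t]]_\perf$, the maps $t_i\mapsto[t_i]$ induce
$$
\varinjlim_j\,\Pic\big(U_{A[[t^{1/p^j}]]}\big)\simeq\Pic(U_R).
$$
\end{cor}
\textit{Proof.} For (i), apply the proposition to the rings $A_{R_i}$. The property passes to the \'etale sheafification because \'etale coverings are finitely presented. For (ii), the map $\varinjlim_jW_n(k)[[t^{1/p^j}]]\to W_n(R)$ is an isomorphism modulo $p$ between flat $W_n(k)$-algebras. It is therefore an isomorphism, and the proposition applies again. $\square$

\section{Properties of the diagonal.}

We begin with a form of the Ramanujam--Samuel theorem, cf. \cite{EGA}, 21.14.1, and \cite{Bo}. Its proof is the classical argument by Weierstrass preparation.

\begin{lemma}
\label{RS}
Let $V=k[[t]]_\perf$, in one variable, and let $K\supset V$ be a perfect field. A line bundle $L$ on $U_V$ which is trivial on $U_K$ is trivial.
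\end{lemma}
\textit{Proof.} After replacing $t$ by a $p$-power root, we may assume that $L=L(e)$ is defined over $B=A[[t]]$. Put $\mathfrak p=\m B$. The local homomorphism $B_{\mathfrak p}\to A_K$ is flat, because both rings are flat over $A$ and both closed fibers are fields. Hence $\Gamma(U_B,L)\otimes_BA_K=\Gamma(U_K,L)$ is free of rank one, and is generated by some $u\in\Gamma(U_B,L)$. By faithful flatness $I(u)B_{\mathfrak p}$ contains a power of $\m$. So the saturation $I=(I(u):\m^\infty)$ is not contained in $\mathfrak p$. It therefore contains a distinguished polynomial $g$, and $B/I$ is a quotient of $A[t]/g$.

Let $D=V(I)\cap U_B$ be the zero scheme of $u$. It is closed in $\mathbb A^1_U$ and finite over $U$. Locally on $U_B$ it is defined by one equation, which divides $g$. The fibers of $U_B\to U$ are spectra of localizations of the domains $(A/\q)[[t]]$, in which $g\neq0$. Thus $D$ is an effective Cartier divisor on $U_B$, flat over $U$.

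Since $U$ is connected, $\cO_D$ is locally free of constant rank over $\cO_U$. The characteristic polynomial $\chi$ of $t$ on $\cO_D$ lies in $\Gamma(U,\cO)[t]=A[t]$, and $\cO_D=\cO_U[t]/\chi$. In particular $\chi\in I$. The composite of the surjections $A[t]/\chi\to B/\chi B\to B/I$ is an isomorphism over $U$. Hence $D$ is the divisor of $\chi$ on $U_B$, and $L\simeq\cO(D)$ is trivial. $\square$

\begin{prop}
\label{closed}
The zero section of $P$, and hence its diagonal, is representable by closed immersions.
\end{prop}
\textit{Proof.} Closed subsets descend along \'etale coverings. By Corollary \ref{lfp} it therefore suffices to consider a bundle $L=L(e)$ on $U_R$ with $R$ pft. Take $N$ as in Corollary \ref{determined}. The congruence $e\equiv uv^t$ mod $\m^N$ defines an affine pft scheme $J$ over $R$, and $L$ is trivial on $U_{R'}$ if and only if $J(R')\neq\emptyset$. Let $Z\subset\Spec R$ be the image of $J$, a constructible set. If $L$ is zero in $P(R')$, then $\Spec R'$ maps into $Z$. We show that $Z$ is closed, and that $L$ is trivial Zariski locally on $Z$.

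\textit{Step 1.} Choose a finite type model $J_0\to\Spec R_0$. Let $V_0$ be a discrete valuation ring over $R_0$ whose generic point maps into $Z$. Choose a local embedding $V_0\subset\kappa[[t]]$ with $\kappa$ algebraically closed, and put $V=\kappa[[t]]_\perf$. Then $L$ is trivial over some perfect field containing $V$. By Lemma \ref{RS} for $A_\kappa$ it is trivial over $V$, so $\Spec V\to\Spec R$ lifts to $J$. This shows that $Z$ is stable under specialization, hence closed. It also shows that $J\to Z$ is an $h$-cover, since over a noetherian base this can be tested on discrete valuation rings (\cite{Ry}, Theorem 2.8).

\textit{Step 2.} We may now assume $Z=\Spec R$. Write $J=\Spec R'$ and $R''=R'\otimes_RR'$. By Theorem 1.2 of \cite{BS}, vector bundles on perfect schemes satisfy descent for $h$-covers, and their $h$-cohomology is the usual one. In particular
\begin{equation}
\label{amitsur}
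0\to R\to R'\to R''\to R''\otimes_RR'
\end{equation}
is exact. Choose a factorization $e=uv^t$ over $A_{R'}$. Its two pullbacks to $A_{R''}$ differ by a cocycle $g\in A_{R''}^\times$. Modulo $\m$ this cocycle defines a line bundle on $\Spec R$. After localizing $R$ and rescaling $u,v$ we may therefore assume $g\equiv1$ mod $\m$. For $n\geq1$,
$$
(1+\m^nA_R)/(1+\m^{n+1}A_R)=(\m^n/\m^{n+1})\otimes_kR
$$
functorially in $R$. So \eqref{amitsur} and completeness allow us to rescale further until $g=1$. Then $u$ and $v$ are defined over $A_R$, again by \eqref{amitsur}, and $L$ is trivial. $\square$

\section{Deformations and dimension.}

In this section $k$ is algebraically closed, $t=(t_1,\dots,t_r)$, $B=A[[t]]$ and $R=k[[t]]_\perf$. We fix a line bundle $L$ on $U_B$ whose restriction $L_0$ to $t=0$ is trivial. The aim is to show that $L$ stays trivial along some arc if $r>h$. The obstruction group $H^2(U,\cO)$ may have infinite length. As in Baranovsky's treatment of bundles defined outside codimension three (\cite{Ba}, Section 5), we work with complexes for which only the finiteness of $H^1$ matters.

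\subsection{Controlling complexes}

\textbf{Definition.} We say that $L$ is \textit{$h$-controlled} if there is a bounded complex $C$ of $B$-modules in degrees $\geq0$, with finitely generated cohomology, together with maps
$$
H^0(C\otimes_BB')\to\Gamma(U_{B'},L),
$$
functorial in the $A$-flat $B$-algebra $B'$, such that:

(1) $\operatorname{Tor}_i^B(C^j,B/tB)=0$ for $i>0$ and all $j$;

(2) the image of $H^0(C/tC)$ contains a trivialization of $L_0$;

(3) $H^1(C/tC)$ has length at most $h$.

\begin{lemma}
\label{controlled}
Under either hypothesis of Theorem \ref{main}, $L$ is $h$-controlled.
\end{lemma}
\textit{Proof.} (a) Extend $L^{-1}$ to a finite $B$-module, and dualize the first three terms of a free resolution. This gives a complex $C^0\to C^1\to C^2$ of finite free $B$-modules. On $U_B$ the sequence $0\to L\to C^0\to C^1\to C^2$ is exact, and remains so after any base change. Hence $H^0(C\otimes B')=\Gamma(U_{B'},L)$. Let $\mathcal N$ be the cokernel of $L_0\to C^0/tC^0$ on $U$. Its global sections are the $1$-cocycles of $C/tC$. So $H^1(C/tC)$ embeds in $H^1(U,L_0)\simeq H^2_\m(A)$.

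(b) A resolution $Y$ exists by \cite{Li2}, and we may take it to be an isomorphism over $U$. The map $A\to B$ is regular, so $Y_B$ is regular and $L$ extends to a line bundle $\mathcal L$ on $Y_B$. Its restriction to $t=0$ is the bundle of an exceptional divisor on $Y$. After twisting by the inverse of that bundle, we may assume that the restriction is $\cO_Y$. Take for $C$ the \v Cech complex of $\mathcal L$ for a finite affine covering of $Y$. $\square$

\subsection{Arcs of trivial bundles}

\begin{prop}
\label{arc}
Suppose that $L$ is $h$-controlled and $r>h$. Then there are a perfect valuation ring $V$, with fraction field $K$, and a local homomorphism $R\to V$ not killing all the $t_i$, such that $L$ is trivial on $U_K$.
\end{prop}
\textit{Proof.}
\textit{Step 1.} We reduce to finitely many linear equations. Write $A$ as a quotient of $\Lambda=W[[x_1,\dots,x_d]]$ and put $S=W[[t]]$. Choose a quasi-isomorphism $F\to C$, where $(F,d)$ is a bounded above complex of finite free modules over $\Lambda[[t]]=S[[x]]$. Let $(F_0,d_0)$ be its reduction modulo $t$, so that $F^i=F_0^i[[t]]$. By (1), the map $F_0\to C/tC$ is a quasi-isomorphism. Fix a cocycle $u_0\in F_0^0$ which gives a trivialization of $L_0$.

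Call a topological $W$-module \textit{pro-free} if it is a product of copies of $W$. The $F_0^i$ are pro-free. Closed submodules of pro-free modules are pro-free, and continuous surjections between pro-free modules split. (These facts are dual to standard ones about divisible torsion modules.) The cocycles in $F_0^1$ thus have a complement $N$, on which $d_0$ is injective. The coboundaries are closed and of finite colength in the cocycles, hence open in them. So we can write
$$
F_0^1=Z\oplus W^g\oplus N,\qquad \ker d_0=Z\oplus W^g,\qquad d_0(F_0^0)=Z\oplus DW^g,
$$
where $D$ is a $g\times g$ matrix whose cokernel has length at most $h$. Choose a continuous linear map $\sigma:Z\to F_0^0$ with $d_0\sigma=1$. Choose also $z_1,\dots,z_g\in F_0^0$ such that $d_0z_j$ is the $j$-th column of $D$.

For a pro-free $M=\prod W$ and a $p$-adically complete $W$-module $E$, put $M_E=M\widehat\otimes_WE=\prod E$. This is functorial in $M$ and $E$, and $F^i=(F_0^i)_S$. The endomorphism $\mathrm{pr}_Z\circ d\circ\sigma$ of $Z_S=Z[[t]]$ is the identity modulo $t$, hence bijective. We can therefore correct $u_0,z_1,\dots,z_g$ by elements of $\sigma(tZ_S)$ to obtain $y_0,y_1,\dots,y_g\in F^0$ with $dy_j\in S^g\oplus N_S$. Let $\eta$ be the $S^g$-component of $dy_0$. Let $\Delta$ be the matrix whose columns are the $S^g$-components of $dy_1,\dots,dy_g$. Then $\eta\equiv0$ and $\Delta\equiv D$ modulo $t$. The equations to be solved are
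\begin{equation}
\label{system}
\Delta\delta+\eta=0.
\end{equation}

\textit{Step 2.} Map $S$ to $W(R)$ by $t_i\mapsto[t_i]$. For $a\geq1$, the solutions $\delta\in W_a(R')^g$ of \eqref{system} modulo $p^a$ form a perfect $R$-scheme. It is cut out by $ag$ equations in the perfect affine space of dimension $ag$ over $R$. Let $O_a$ be its local ring at the point $t=0$, $\delta=0$. Raising the equations to a $p$-power makes them polynomials over $k[[t]]$, so $\dim O_a\geq r$ by Krull's theorem. The fiber over $t=0$ is the kernel of $D$ on $W_a^g$, which has dimension at most $h<r$. Hence the $t_i$ are not all zero in $O_a$.

It follows that some $t_i$ is nonzero in the reduced local ring $O=\varinjlim O_a$, over which \eqref{system} has a solution in $W(O)^g$. Choose a prime of $O$ not containing this $t_i$, and a perfect valuation ring $V$ dominating the quotient. Let $\pi$ generate the ideal $(t_1,\dots,t_r)V$; it is a nonzero non-unit. Dividing by the prime ideal $\bigcap\pi^nV$, we may assume that $V$ is $\pi$-adically separated. We have obtained a solution $\delta\in E^g$, where $E=W(V)$.

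\textit{Step 3.} The ideal $[\pi]^nE$ consists of the sums $\sum p^i[a_i]$ with all $a_i\in\pi^nV$. Hence $[\pi]$ is a nonzerodivisor, $E$ is $[\pi]$-adically separated, and $\bar E=E/[\pi]$ is $p$-torsion free and $p$-adically complete. Reducing \eqref{system} gives $D\delta=0$ in $\bar E^g$, so $\delta\equiv0$ mod $[\pi]$. Put
$$
u=y_0+\sum\delta_jy_j\ \in\ (F_0^0)_E=F^0\otimes_{S[[x]]}E[[x]].
$$
Then $u\equiv u_0$ mod $[\pi]$, and $du\in N_E$ by \eqref{system}.

We claim that $d$ is injective on $N_E$. The $W$-module $\bar E$ embeds in a product of copies of $W$, so $d_0$ is injective on $N_{\bar E}$. Since $d\equiv d_0$ mod $[\pi]$, every element of $N_E\cap\ker d$ is $[\pi]$ times another such element. The claim follows from separatedness. As $d(du)=0$, we conclude that $du=0$.

\textit{Step 4.} The cocycle $u$ maps to a cocycle of $C\otimes_BA_V$, and so gives a section $w$ of $L$ on $U_V$. Write $L=L(e)$, so that $w\in A_V^n$. Let $\kappa$ be the residue field of $V$. Since $u\equiv u_0$ mod $[\pi]$, the section $w$ trivializes $L$ on $U_\kappa$. Thus $A_\kappa/I(w)A_\kappa$ has finite length $\ell$.

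The module $Q=A_V/(I(w)+\m^{\ell+1}A_V)$ is finitely generated over $W(V)$, and $Q\otimes W(\kappa)$ has length $\ell$. Its zeroth Fitting ideal therefore contains an element whose $\ell$-th Witt coordinate is a unit of $V$. So $Q\otimes W(K)$ has length at most $\ell$. This gives $\m^\ell A_K\subset I(w)A_K+\m^{\ell+1}A_K$. Hence $w$ vanishes nowhere on $U_K$. $\square$

\bigskip
\noindent
By a \textit{variety} we mean an irreducible separated pft scheme over $k$. Let $T$ be a variety of dimension $r$ and $f:T\to P$ a morphism. Choose a point $y\in T(k)$ near which $T$ is the perfection of a smooth scheme, and coordinates $t$ at $y$. They give a map $\Spec R\to T$. Since $R$ is strictly henselian, $P(R)=\Pic(U_R)$. By Corollary \ref{lfp}, after extracting $p$-power roots of the coordinates, the pullback of $f-f(y)$ comes from a bundle $L$ on $U_B$ with $L_0$ trivial. We call any such $L$ a \textit{germ} of $f$.

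\begin{cor}
\label{bound}
If $f$ has finite fibers on $k$-points and has an $h$-controlled germ, then $\dim T\leq h$.
\end{cor}
\textit{Proof.} Otherwise Proposition \ref{arc} gives a map $\Spec V\to T$. Its closed point maps to $y$. Its generic point maps into the fiber of $f$ through $y$, which is closed by Proposition \ref{closed} and consists of finitely many closed points. So the generic point also maps to $y$, and all $t_i$ vanish in $V$. This is a contradiction. $\square$

\section{Group functors of bounded dimension.}

That a bound on dimension can force a group functor to be representable is an idea of Ramanujam \cite{Ra} and Matsumura--Oort \cite{MO}. We prove a version for perfect schemes, using three standard facts, cf. Section 3 of \cite{BS} and Appendix A of \cite{Zh}. A universal homeomorphism of perfect schemes is an isomorphism. Consequently, by Zariski's main theorem, an injective dominant morphism from a variety to a normal variety is an open immersion. Finally, a quasi-finite morphism from a pft scheme to a variety is \'etale over a dense open set, since the function field is perfect.

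\begin{prop}
\label{criterion}
Let $k$ be algebraically closed, and let $G$ be an \'etale sheaf of abelian groups on perfect $k$-algebras. Suppose that

(i) $G$ commutes with filtered colimits;

(ii) the diagonal of $G$ is representable by closed immersions;

(iii) every variety admitting a morphism to $G$ with finite fibers on $k$-points has dimension at most $h$.

\noindent
Then $G$ is a separated, locally pft group scheme of dimension at most $h$.
\end{prop}
\textit{Proof.} Let $\Omega\to G$ be a morphism as in (iii) whose source has the largest possible dimension $r$.

\textit{Step 1. We may assume that $\Omega$ is normal and that $\Omega\to G$ is a monomorphism.} The relation $\Omega\times_G\Omega$ is closed in $\Omega\times\Omega$, with quasi-finite projections. After shrinking $\Omega$ to an affine open set, both projections are \'etale. The points whose equivalence class has maximal cardinality form a saturated open set, over which the projections are finite \'etale. This set is quasi-affine, so its quotient by the relation exists (\cite{SGA3}, V.4.1). The quotient is pft by the Artin--Tate lemma. The map to $G$ descends because $G$ is an \'etale sheaf. The descended map is injective on $k$-points, hence a monomorphism by (ii). Finally, shrink the quotient so that it is normal.

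\textit{Step 2. For a variety $X$, a morphism $g:X\to G$ and $z\in X(k)$, the fiber $g^{-1}(g(z))$ has dimension at least $\dim X-r$ at $z$.} Let $\delta$ be this local dimension. Cutting by $\delta$ functions, we find a subvariety $Y\ni z$ of dimension at least $\dim X-\delta$ which meets the fiber in $z$ as an isolated point. The projection $Y\times_GY\to Y$ is quasi-finite at $(z,z)$, hence at $(y,y)$ for all $y$ near $z$. After shrinking $Y$, each of its $k$-points is isolated in its fiber. So $Y\to G$ has finite fibers, and $\dim Y\leq r$.

\textit{Step 3. Let $T$ be a normal variety and $f:T\to G$ a morphism. If $x_0\in T(k)$ and $f(x_0)=s_0\in\Omega(k)$, then $f$ factors through $\Omega$ near $x_0$.} Put $X=T\times\Omega$ and
$$
g(x,s)=f(x)-f(x_0)+s,\qquad \Gamma=X\times_G\Omega.
$$
The projection $\Gamma\to\Omega$ has the section $s\mapsto((x_0,s),s)$. By Step 2, its fibers have dimension at least $\dim X-r$ at all $k$-points of this section. Since $\Gamma$ has finitely many components, one component $\Gamma_1$ accounts for this at a dense set of points of the section. Then $\Gamma_1$ contains the whole section, and $\dim\Gamma_1\geq\dim X$. The projection $\Gamma_1\to X$ is injective, hence dominant, hence an open immersion. Its image contains $(x_0,s_0)$. Thus $g$ factors through $\Omega$ near this point, and so does $f=g(\cdot,s_0)$ near $x_0$.

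\textit{Step 4.} Let $T$ be any affine pft scheme over $G$, with normalization $T'$. By Step 3 the monomorphism $T\times_G\Omega\to T$ becomes an open immersion after base change to $T'$. Since $T'\to T$ is finite and surjective, the image of $T\times_G\Omega$ is open, and the map onto this image is proper and bijective. It is therefore an isomorphism. By (i), $\Omega\to G$ is representable by open immersions. The translates of $\Omega$ by $G(k)$ contain all $k$-points, so by (i) they form an open covering of $G$. Hence $G$ is a locally pft scheme of dimension $r$. It is separated by (ii). $\square$

\section{Representability of the local Picard functor.}

\textit{Proof of Theorem \ref{main}.} Suppose first that $k$ is algebraically closed. The three hypotheses of Proposition \ref{criterion} are given by Corollary \ref{lfp}, Proposition \ref{closed}, and Corollary \ref{bound} together with Lemma \ref{controlled}.

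In general, $A\to A_{\bar k}$ is regular and $\m A_{\bar k}$ is the maximal ideal. So $A_{\bar k}$ satisfies the same hypothesis with the same $h$, and the restriction of $P$ to $\bar k$-algebras is a scheme $G$. It carries a semilinear action of $\operatorname{Gal}(\bar k/k)$. By Corollary \ref{lfp}, an affine open subset of $G$, together with its map to $P$, is defined over a finite extension of $k$. It is thus stable under an open subgroup, which acts continuously on its coordinate ring. In particular, closed points have finite orbits. Any finite set of closed points lies in an affine open set, as one sees by translating an affine open set in each component. Intersecting conjugates, we cover $G$ by Galois stable affine open sets with continuous action. Hence $G$ descends to a locally pft scheme $G_0$ over $k$. Both $G_0$ and $P$ are \'etale sheaves commuting with filtered colimits, so
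$$
G_0(R)=G(R\otimes_k\bar k)^{\operatorname{Gal}(\bar k/k)}=P(R).\qquad\square
$$

\bigskip
\noindent
\textit{Proof of Theorem \ref{sharp}.} Every closed point $x\in U$ has depth $\geq1$, so $\End(\n_x)$ lies in the total ring of fractions of $\cO_x$. It equals $\cO_x$ exactly when $\cO_x$ has depth $\geq2$ or is a discrete valuation ring. If an element of $\End(\n_x)$ is nilpotent modulo $\n_x$, all its high powers lie in $\cO_x$. This proves the assertion about seminormal rings.

\textit{Step 1. Necessity.} Suppose that $y\in\End(\n_x)$ satisfies $y\notin\n_x$ and $y^2\in\n_x$. Let $U''\to U$ be the finite morphism which is an isomorphism away from $x$ and replaces $\cO_x$ by $\cO_x+\cO_xy$. This ring modulo $\n_x$ is $\kappa[\varepsilon]$, where $\kappa=\kappa(x)$ and $\varepsilon^2=0$. The field $\kappa$ is complete and discretely valued; let $\varpi$ be a uniformizer. For $a\in\kappa\otimes_AA_R$, Milnor patching of trivial bundles along the unit $1+a\varepsilon$ gives a line bundle $L_a$ on $U_R$. It is additive in $a$ and functorial in $R$.

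Take $R=k$. If $L_a$ is trivial, then $a=g_1/g_0$, where $g_0+g_1\varepsilon$ is the image of a unit of $\Gamma(U'',\cO)$. That ring is finite over $A$ by \cite{SGA2}, VIII.2.3. So $g_0$ has valuation zero, and $a$ has valuation $\geq-b$ for a constant $b$. For every $r$, the element $a=\sum_{i=1}^r[s_i]\varpi^{-b-i}$ therefore defines a map from perfect affine $r$-space to $P$ which is injective on $k$-points. This is impossible if $P$ is a locally pft group scheme, since its identity component would have finite dimension.

\textit{Step 2.} Assume from now on that all the rings $\End(\n_x)/\n_x$ are reduced. We show that the set $\Sigma$ of closed points with $\End(\n_x)\neq\cO_x$ is finite. Write $A$ as a quotient of a regular local ring $\Lambda$ of dimension $n$. The points of $\Sigma$ have depth $1$, so they lie in the support of $\operatorname{Ext}^{n-2}_\Lambda(A,\Lambda)$. This support has dimension at most $2$, and its $2$-dimensional components are of the form $V(\q)$ with $\q$ an associated prime of $A$. It suffices to show that $A_\q$ is a field for each such $\q$, for then almost all closed points of $V(\q)\cap U$ are regular.

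If it is not a field, choose $a\in\q$ with annihilator $\q$. For almost all closed $x\in V(\q)\cap U$, the ring $\cO_x/\q\cO_x$ is a discrete valuation ring and $\cO_x/a\cO_x$ has positive depth. The composite
$$
\n_x\to\n_x/\q\cO_x\simeq\cO_x/\q\cO_x\simeq a\cO_x\subset\n_x
$$
then has square zero and image $a\cO_x$. It is not multiplication by an element $b\in\cO_x$: the depth condition would give $b\in a\cO_x$, and then $a\in a\n_x$. This contradicts our assumption.

\textit{Step 3.} Let $\mathcal I$ be the ideal of the reduced subscheme $\Sigma$, and let $\nu:U'\to U$ be the spectrum of $\mathcal{E}nd(\mathcal I)$. By assumption, $\mathcal I$ defines a finite reduced subscheme $\Sigma'\subset U'$. At each closed point of $U'$, the endomorphism ring of the maximal ideal is the local ring itself. So this local ring has depth $\geq2$ or is a discrete valuation ring.

The ring $A'=\Gamma(U',\cO)$ is finite over $A$. It is a product of complete local rings $A_i$ of depth $\geq2$, and $U'$ is the disjoint union of their punctured spectra $U_i$. If all closed points of $U_i$ have depth $\geq2$, then $A_i$ satisfies (a). Otherwise $U_i$ has a one-dimensional irreducible component. Its closed points have depth $\leq1$, so their local rings are discrete valuation rings. As $U_i$ is connected, it equals this component, and $A_i$ satisfies (b). By Theorem \ref{main}, $P'=\prod P_{A_i}$ is a group scheme of some finite dimension $h'$.

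\textit{Step 4.} Let $O$ and $O'$ be the integral closures of $A$ in the coordinate rings of $\Sigma$ and $\Sigma'$. They are products of complete discrete valuation rings, finite over $A$. The cokernel of $A'\oplus O\to O'$ has finite length $h''$. We verify condition (iii) of Proposition \ref{criterion} with the bound $h'+h''$.

Let $f:T\to P$ have finite fibers. Replacing $T$ by a component of a fiber of $T\to P'$ lowers its dimension by at most $h'$. So we may assume that $T\to P'$ is constant. By Corollary \ref{lfp}, $f$ then has a germ $L$ on $U_B$, with $B=A[[t]]$, such that $\nu^*L$ is trivial. The restriction of $L$ to $\Sigma_B$ is also trivial, because $O[[t]]$ is a product of regular local rings. Choose trivializations on $U'_B$ and $\Sigma_B$ which at $t=0$ are induced by one trivialization of $L_0$. On $\Sigma'_B$ they differ by a unit $g$ with $g(0)=1$. On each factor of $O'[[t]]$, such a unit is a power of the uniformizer times an invertible power series. Hence $g\in O'[[t]]^\times$. Consider the complex
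$$
A'[[t]]\oplus O[[t]]\longrightarrow O'[[t]],\qquad (a,b)\mapsto a-gb.
$$
The sequence $0\to\cO_U\to\nu_*\cO_{U'}\oplus\cO_\Sigma\to\cO_{\Sigma'}\to0$ stays exact after flat base change. So the $0$-cocycles of this complex over an $A$-flat $B$-algebra $B'$ give sections of $L$ on $U_{B'}$. At $t=0$ the cocycle $(1,1)$ trivializes $L_0$, and $H^1$ has length $h''$. Thus $L$ is $h''$-controlled, and $\dim T\leq h''$ by Corollary \ref{bound}. Proposition \ref{criterion} now applies. $\square$

\bigskip
\noindent
\textbf{Remark.} The bound in Theorem \ref{main}(a) is attained. Let $\Lambda=W[[x,y]]$, let $M$ be a second syzygy of a nonzero $\Lambda$-module $H$ of finite length, and let $A=\Lambda\oplus M$ with $M^2=0$. Then $A$ has depth $2$ and $H^2_\m(A)=H$. Since $P_\Lambda$ is representable and has no nonzero geometric points, it vanishes, and $P_A(R)=H\otimes_WW(R)$. In particular every Witt group $W_n$ occurs. For $k$ algebraically closed, Theorem \ref{sharp} shows that $P$ is representable for $W[[x,y]]/(xy)$, which satisfies neither (a) nor (b), and is not representable for $W[[x,y]]/(y^2-x^3)$.

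\end{document}
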